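\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cl}{\mathrm{cl}}

\title[Saturated structures and Milliken's theorem under GCH]{Partition properties of saturated structures and a version of Milliken's theorem compatible with GCH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Milliken's theorem, in the form due to Shelah, holds at an uncountable cardinal $\kappa$ whenever $\kappa$ is weakly compact after the addition of a single Cohen subset. It is therefore consistent with GCH, which answers a question of D\v{z}amonja, Larson and Mitchell. The same hypothesis gives finite big Ramsey degrees for the saturated linear order, local order and random tournament of size $\kappa$, and the Ne\v{s}et\v{r}il--R\"odl theorem for infinite structures and infinitely many colors. All of this comes from a continuity principle for arbitrary colorings, which we prove equivalent to the hypothesis.
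\end{abstract}

\maketitle

\section{Introduction}

This paper is about Ramsey theorems for uncountable saturated structures, and about the set theory that they require. For countable tournaments the picture is complete. By Lachlan \cite{La}, there are three infinite homogeneous ones: the rationals, the dense local order and the random tournament. Their big Ramsey degrees are finite, and were determined by Devlin \cite{D}, by Laflamme, Nguyen Van Th\'e and Sauer \cite{LNS}, and by Laflamme, Sauer and Vuksanovic \cite{LSV} respectively. All three results rest on Milliken's theorem on trees \cite{Mi}.

Each of these tournaments has an analogue at an inaccessible cardinal $\kappa$. Let $\Q_\kappa$ be the saturated dense linear order of size $\kappa$. Splitting $\Q_\kappa$ into two dense parts and reversing the arcs between the parts, as in \cite{LNS}, gives the local order $\m{S}_\kappa$. Let $\m{R}_\kappa$ be the saturated random tournament of size $\kappa$. As usual,
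\[ \m{C} \longrightarrow (\m{B})^{\m{A}}_{\sigma,l} \]
means that for every coloring of the copies of $\m{A}$ in $\m{C}$ with $\sigma$ colors, there is a copy of $\m{B}$ in $\m{C}$ in which at most $l$ colors appear. We omit $l$ when it is $1$. A structure $\m{C}$ of size $\kappa$ has \emph{finite big Ramsey degrees} if for every finite $\m{A}$ there is $l<\omega$ such that $\m{C} \longrightarrow (\m{C})^{\m{A}}_{\sigma,l}$ for all $\sigma<\kappa$.

The appropriate form of Milliken's theorem was found by Shelah \cite{Sh92}. Let $T=2^{<\kappa}$, write $|s|$ for the length of a node, and fix a well-ordering $\prec$ of each level of $T$. A \emph{strong embedding} is a map $e:T\to T$ such that $|e(s)|=h(|s|)$ for some increasing $h:\kappa\to\kappa$, and $e(s)^\frown i\subseteq e(t)$ whenever $s^\frown i\subseteq t$. For finite $A\subseteq T$, let $\cl(A)$ be the least superset of $A$ closed under meets and under restriction to the lengths of its members. Two sets $A,B$ are \emph{similar} if some bijection from $\cl(A)$ to $\cl(B)$ sends $A$ onto $B$ and preserves $\subseteq$, the comparison of lengths, the order $\prec$, and the digits $t(|s|)$ for $|s|<|t|$. There are finitely many similarity types of each size. Shelah's theorem makes the color of a finite set depend only on its type, inside a strong copy of $T$.

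Shelah's proof extends Harrington's forcing proof of the Halpern--L\"auchli theorem. It assumes that $\kappa$ is measurable after adding enough Cohen subsets of $\kappa$ for the Erd\H{o}s--Rado theorem to apply to them. Under that assumption, D\v{z}amonja, Larson and Mitchell refined the theorem and used it to find the big Ramsey degrees of $\Q_\kappa$ and of the $\kappa$-Rado graph \cite{DLM1,DLM2}. They pointed out that the assumption makes GCH fail at almost every cardinal below $\kappa$, and asked whether the theorem is consistent with GCH \cite[Question 8.1]{DLM1}. The later positive results for several trees, due to Dobrinen and Hathaway \cite{DH}, Zhang \cite{Z}, and Dobrinen and Shelah \cite{DS}, also involve more than $\kappa^+$ Cohen subsets. In \cite{Sh21}, Shelah obtains relations between trees of different sizes by forcing, without large cardinals.

We show that one Cohen subset is enough, in every dimension. Our hypothesis is:
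\begin{equation}
\kappa \text{ is weakly compact after forcing with } \Add(\kappa,1). \tag{H}
\end{equation}

\begin{thm}\label{thm:tree}
Assume \textup{(H)}. Let $m<\omega$, and let $c$ color the nonempty subsets of $T$ of size at most $m$ with fewer than $\kappa$ colors. Then there is a $\prec$-preserving strong embedding $e$ such that $c(e[A])$ depends only on the similarity type of $A$.
\end{thm}

The preservation of $\prec$ on the whole tree is what \cite[Question 8.2]{DLM1} asks for. As in the countable case, the tree theorem bounds big Ramsey degrees.

\begin{thm}\label{thm:big}
Assume \textup{(H)}. Then $\Q_\kappa$, $\m{S}_\kappa$, $\m{R}_\kappa$ and the $\kappa$-Rado graph have finite big Ramsey degrees.
\end{thm}

A second problem is to extend the Ne\v{s}et\v{r}il--R\"odl theorem \cite{NR} to infinite structures and infinitely many colors. This cannot be done in ZFC. Hajnal and Komj\'ath \cite{HK} showed that after adding a Cohen real, there is a graph $\m{B}$ such that every graph has an edge $2$-coloring with no monochromatic induced copy of $\m{B}$. Shelah \cite{Sh89} proved the consistency of positive results; see also \cite{KS}. To our knowledge, none of these positive results was known to be compatible with GCH.

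Call a relational structure \emph{irreducible} if any two distinct points occur together in a tuple of one of its relations. Let $\F$ be a set of nonempty finite irreducible structures in a finite language, and let $\K$ be the class of all structures, of any size, in which no member of $\F$ embeds. We always assume that $\K$ has a nonempty member.

\begin{thm}\label{thm:NR}
Assume \textup{(H)}. Let $\m{A},\m{B}\in\K$ be well-ordered, with $\m{A}$ finite and $|\m{B}|<\kappa$, and let $\sigma<\kappa$. Then there is a well-ordered $\m{C}\in\K$ of size less than $\kappa$ such that $\m{C}\longrightarrow(\m{B})^{\m{A}}_\sigma$, where copies are induced and respect the orderings.
\end{thm}

For example, (H) gives a $K_4$-free graph which is not a union of countably many triangle-free graphs, as in a well-known problem of Erd\H{o}s and Hajnal. Unlike the earlier hypotheses, (H) puts no constraint on cardinal arithmetic.

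\begin{thm}\label{thm:GCH}
Every model of \textup{GCH} has a class forcing extension satisfying \textup{GCH} in which \textup{(H)} holds at each weakly compact cardinal of the ground model.
\end{thm}

So the question of D\v{z}amonja, Larson and Mitchell has a positive answer, relative to one weakly compact cardinal. From a proper class of them, GCH is consistent with the Ne\v{s}et\v{r}il--R\"odl theorem for all well-ordered $\m{B}$ and all cardinals $\sigma$. There is a limit to what GCH allows: the bound $m$ in Theorem \ref{thm:tree} cannot be removed, however large $\kappa$ is (compare \cite[Question 8.3]{DLM1}).

\begin{thm}\label{thm:limit}
Assume \textup{GCH} and let $\kappa$ be inaccessible. There is a coloring $c$ of the finite subsets of $T$ with $\aleph_1$ colors such that for no $\prec$-preserving strong embedding $e$ does $c(e[A])$ depend only on the similarity type of $A$.
\end{thm}

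Theorems \ref{thm:tree} and \ref{thm:NR} are deduced from a continuity principle, which Theorem \ref{thm:main} below shows to be equivalent to (H). It says that an arbitrary coloring agrees with a locally constant one on densely many large configurations. The idea of assigning a limit color to a tuple of generic objects is Harrington's and Shelah's. What is new is the way in which many such limit colors are realized at once. We replace the Erd\H{o}s--Rado argument by an induction on the dimension, and apply the induction hypothesis inside a Cohen extension.

The sections are arranged as follows. Section \ref{s:cond} states the continuity principle. Assuming it, Section \ref{s:NR} proves Theorem \ref{thm:NR}. Section \ref{s:big} reduces Theorem \ref{thm:big} to Theorem \ref{thm:tree}, which is proved in Section \ref{s:tree}. The principle itself is established in Section \ref{s:main}, and Section \ref{s:GCH} contains the two results on GCH.

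\section{Conditions over a saturated structure}\label{s:cond}

In this section we set up the language in which the continuity principle is expressed. From now on $\kappa$ is inaccessible, and \emph{small} means of size less than $\kappa$.

The \emph{free amalgam} of two structures which agree on their intersection is their union, with no additional tuples in any relation. An irreducible substructure of it lies inside one of the two. Hence $\K$ is closed under free amalgams. It is also closed under substructures and unions of chains.

A \emph{host} is a structure $X\in\K$, enumerated in order type $\kappa$, such that every one-point extension in $\K$ of a small $Y\subseteq X$ embeds into $X$ over $Y$. Hosts exist because $\kappa^{<\kappa}=\kappa$. By free amalgamation, the image of the new point can be taken arbitrarily high. Unless we say otherwise, the universe of $X$ is $\kappa$.

Let $I$ be a small well-ordered set, taken disjoint from $X$. A \emph{condition on $I$} is a structure $p\in\K$ on $\gamma\sqcup I$ which agrees with $X$ on $\gamma$, for some $\gamma<\kappa$ called the \emph{base} of $p$. The conditions on $I$ form a poset $\PP(I)$, where $q\leq p$ means that $p$ is a substructure of $q$. For $u\subseteq I$, we write $p\rs u$ for the substructure on $\gamma\sqcup u$. If $|u|=m$, we identify $\PP(u)$ with $\PP(m)$ through the increasing bijection. A \emph{realization} of $p$ is an increasing map $f:I\to X\setminus\gamma$ such that $\mathrm{id}_\gamma\cup f$ embeds $p$ into $X$.

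\begin{lemma}\label{lem:basic}
Let $p$ be a condition on $I$.
\begin{enumerate}
\item The union of a small decreasing sequence in $\PP(I)$ is a condition.
\item If $u\subseteq I$ and $q\leq p\rs u$, there is $p'\leq p$ with $p'\rs u=q$.
\item Given a small family of pairs $(u,D)$, with $u\subseteq I$ and $D$ dense open in $\PP(u)$, some $q\leq p$ satisfies $q\rs u\in D$ for all of them.
\item The condition $p$ has a realization.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) holds because the members of $\F$ are finite. For (2), take the free amalgam of $p$ and $q$. Item (3) follows from (1) and (2). For (4), embed the points of $I$ one at a time.
\end{proof}

A \emph{forecast} on a poset is a function $F$, defined on a dense open subset, such that $F(q)=F(p)$ whenever $q\leq p\in\dom F$. For $m<\omega$, consider the following statement about a host $X$.

\begin{quote}
$(\mathrm{A}_m)$ \ Let $c_i:[X]^{m_i}\to\sigma_i$, for $i<\kappa$, be colorings with $m_i\leq m$ and $\sigma_i<\kappa$. Then there are forecasts $F_i$ on $\PP(m_i)$, with values in $\sigma_i$, which have the following property. For every small $J\subseteq\kappa$, every condition $p$ on a small well-ordered set $I$ has a realization $f$ such that
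\[ c_i(f[u])=F_i(p\rs u) \]
for all $i\in J$ and $u\in[I]^{m_i}$ for which the right side is defined.
\end{quote}

\begin{thm}\label{thm:main}
For an inaccessible cardinal $\kappa$, the following are equivalent.
\begin{enumerate}
\item \textup{(H)} holds.
\item $(\mathrm{A}_1)$ holds for some host of the class of graphs.
\item $(\mathrm{A}_m)$ holds for every $m$, every class $\K$ and every host.
\end{enumerate}
\end{thm}

The proof is postponed to Section \ref{section:proofmain}. We note already that (H) makes $\kappa$ weakly compact in $V$. Indeed, if $\Add(\kappa,1)$ forces a cofinal branch through a $\kappa$-tree of $V$, then a decreasing $\kappa$-sequence of conditions deciding longer and longer parts of that branch produces a cofinal branch in $V$.

\section{The Ramsey property for infinite structures}\label{s:NR}

Here we prove Theorem \ref{thm:NR}, assuming Theorem \ref{thm:main}. Let $m=|\m{A}|$ and let $X$ be a host for $\K$. It suffices to show that $X\longrightarrow(\m{B})^{\m{A}}_\sigma$. Indeed, if every proper initial segment of $X$ had a coloring with no monochromatic copy of $\m{B}$, these colorings would form a $\kappa$-tree. A cofinal branch would give such a coloring of $X$, since every copy of $\m{B}$ is bounded.

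So fix $c:[X]^m\to\sigma$, and let $F$ be the forecast given by $(\mathrm{A}_m)$. We look for a condition $p$ on a copy of $\m{B}$ such that $F(p\rs u)$ is defined and constant as $u$ ranges over the copies of $\m{A}$ in that copy. A realization of $p$ as in $(\mathrm{A}_m)$ is then a monochromatic copy of $\m{B}$.

\subsection{The case $\F=\emptyset$}

Let $\theta$ be the order type of $\m{B}$. By the Erd\H{o}s--Rado theorem, there is $\mu<\kappa$ with $\mu\to(\theta)^m_\sigma$. For $p\in\PP(\mu)$ and $u\in[\mu]^m$, let $p^u$ be obtained from $p\rs u$ by replacing the structure on $u$ with $\m{A}$. The tuples which meet the base are left unchanged.

Given $p$ and $u$, extend $p^u$ into $\dom F$ and add to $p$ the new base points and the new tuples. Doing this for each $u$ in turn, we reach a condition $p$ with $p^u\in\dom F$ for all $u$. Let $H\subseteq\mu$ have order type $\theta$ and be homogeneous for $u\mapsto F(p^u)$. In $p\rs H$, replace the structure on $H$ with $\m{B}$. The resulting condition is as required.

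\subsection{The general case}

By the previous case, there is a small well-ordered structure $\m{C}_0$, not necessarily in $\K$, with $\m{C}_0\longrightarrow(\m{B})^{\m{A}}_\sigma$. Consider the structures $p$ on $\gamma\sqcup\m{C}_0$, for $\gamma<\kappa$, which agree with $X$ on $\gamma$, agree with $\m{C}_0$, and satisfy:
\begin{equation}
\text{no copy in $p$ of a member of $\F$ meets $\gamma$.} \tag{$*$}
\end{equation}
One such structure is $\m{C}_0$ itself, with $\gamma=0$. If $u$ is a copy of $\m{A}$ in $\m{C}_0$, then $(*)$ implies that $p\rs u$ is a condition. Extend it to some $q\in\dom F$. The free amalgam of $p$ and $q$ still satisfies $(*)$, and so do unions of chains.

We can therefore find $p$ satisfying $(*)$ with $p\rs u\in\dom F$ for every copy $u$ of $\m{A}$ in $\m{C}_0$. Choose a copy $\m{B}'$ of $\m{B}$ in $\m{C}_0$ which is monochromatic for $u\mapsto F(p\rs u)$. Since $\m{B}'\in\K$, property $(*)$ shows that $p\rs\m{B}'$ is a condition. This completes the proof of Theorem \ref{thm:NR}.

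\section{Big Ramsey degrees}\label{s:big}

We now derive Theorem \ref{thm:big} from Theorem \ref{thm:tree}. Having finite big Ramsey degrees is invariant under bi-embeddability, so each structure may be replaced by a convenient model built on $T$.

A strong embedding $e$ preserves meets and the comparison of lengths, and satisfies $e(t)(|e(s)|)=t(|s|)$ for $|s|<|t|$. It is therefore a self-embedding of each of the following structures.
\begin{enumerate}
\item The lexicographic order, where $s<t$ if $s\supseteq(s\wedge t)^\frown0$ or $t\supseteq(s\wedge t)^\frown1$. This is a copy of $\Q_\kappa$.
\item The graph in which $s$ and $t$ are adjacent when $|s|<|t|$ and $t(|s|)=1$.
\item The tournament in which the arc between $s$ and $t$ is directed according to $t(|s|)$ when $|s|<|t|$, and lexicographically when $|s|=|t|$.
\end{enumerate}
Any graph on $\kappa$ embeds into (2): send $x$ to the sequence of length $x$ which records its smaller neighbors. Likewise any tournament on $\kappa$ embeds into (3). So these two structures are bi-embeddable with the $\kappa$-Rado graph and with $\m{R}_\kappa$. In all three cases, Theorem \ref{thm:tree} bounds the big Ramsey degree of an $m$-element structure by the number of similarity types of $m$-element sets.

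For $\m{S}_\kappa$, order $T\times2$ lexicographically and give it the parts $T\times\{0\}$ and $T\times\{1\}$. This two-colored order is bi-embeddable with $\Q_\kappa$ split into two dense parts. Hence the associated tournament is bi-embeddable with $\m{S}_\kappa$. Let $\chi$ color the $m$-element subsets of $T\times2$. Color each $A\subseteq T$ of size at most $m$ by the table of values of $\chi$ on the subsets of $A\times2$, listed according to their positions in the order. Theorem \ref{thm:tree} gives $e$ such that the number of tables appearing in $e[T]$ is bounded in terms of $m$. The same is then true of the number of values of $\chi$ on $e[T]\times2$, which is a copy of $T\times2$.

\section{A version of Milliken's theorem}\label{s:tree}

This section proves Theorem \ref{thm:tree}, assuming (H) and Theorem \ref{thm:main}. We first translate $(\mathrm{A}_m)$ into the language of trees. A \emph{level tuple} is a tuple of nodes of the same length. Level tuples are ordered by coordinatewise extension.

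\begin{lemma}\label{lem:level}
For $i<\kappa$, let $c_i$ color the level $k_i$-tuples with fewer than $\kappa$ colors, where the $k_i$ are bounded. There are forecasts $F_i$ on the level $(k_i+1)$-tuples with the following property. Let $J\subseteq\kappa$ be small, let $\mu<\kappa$, and let $p_\alpha$ $(\alpha<\mu)$ and $w$ be nodes of the same length. Then there are nodes $s_\alpha\supseteq p_\alpha$, all of one length, such that
\[ c_i(s_{\alpha_1},\dots,s_{\alpha_{k_i}})=F_i(p_{\alpha_1},\dots,p_{\alpha_{k_i}},w) \]
whenever $i\in J$, $\alpha_1<\dots<\alpha_{k_i}$, and the right side is defined.
\end{lemma}

\begin{proof}
Let $X$ be a host graph. For $x\in X$, let $t_x\in2^x$ record the smaller neighbors of $x$. For $y>x$, let $t_x^y\in2^y$ be $t_x$ followed by zeros. Apply Theorem \ref{thm:main} to the colorings
\[ \{x_1<\dots<x_{k_i}<y\}\longmapsto c_i(t^y_{x_1},\dots,t^y_{x_{k_i}}). \]
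A condition on $I$ with no edge inside $I$ is the same thing as an $I$-indexed family of nodes of one length. So the forecasts restrict to forecasts on level tuples. Regard $(p_\alpha)_{\alpha<\mu}$ followed by $w$ as a condition on $\mu+1$. Take a realization $f$ as in Theorem \ref{thm:main}, and put $s_\alpha=t^{f(\mu)}_{f(\alpha)}$.
\end{proof}

The next lemma removes the dependence of a coloring on the top level of a set.

\begin{lemma}\label{lem:end}
Let $c$ color the nonempty subsets of $T$ of size at most $M$ with fewer than $\kappa$ colors. There are a $\prec$-preserving strong embedding $e$ and a function $\Phi$ such that
\[ c\bigl(e[A_0\cup\{s_1,\dots,s_k\}]\bigr)=\Phi(A_0,s_1\rs\xi,\dots,s_k\rs\xi) \]
whenever $A_0\subseteq2^{<\xi}$, $k\geq1$, $|A_0|+k\leq M$, and $s_1\prec\dots\prec s_k$ are nodes of one length $\zeta\geq\xi$ whose restrictions to $\xi$ are distinct.
\end{lemma}

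\begin{proof}
For finite $B\subseteq T$ and $k\geq1$ with $|B|+k\leq M$, put $c_{B,k}(s_1,\dots,s_k)=c(B\cup\{s_1,\dots,s_k\})$. Put $o(s,t)=1$ if $s\prec t$, and $o(s,t)=0$ otherwise. Let $F_{B,k}$ and $F_o$ be the forecasts given by Lemma \ref{lem:level} for all these colorings.

We claim that there is a level pair $(r,w)$ such that $F_o=1$ on every extension of $(r,r,w)$ in its domain. If not, we can choose triples $(a_n,b_n,w_n)$ with $F_o$-value $0$, in such a way that $(a_{n+1},b_{n+1},w_{n+1})$ extends $(b_n,b_n,w_n)$. Extend the $a_n$ to distinct nodes $p_n$, and $\bigcup_nw_n$ to a node $w'$, all of one length. Then $F_o(p_n,p_{n+1},w')=0$ for every $n$. Lemma \ref{lem:level} now gives an infinite $\prec$-decreasing sequence, which is impossible.

We define $e$ on $2^\xi$, together with an auxiliary node $w_\xi$ of the same length as these values, by recursion on $\xi$. At stage $\xi$ we start from provisional nodes, all of one length. They are $r$ and $w$ if $\xi=0$. If $\xi=\eta+1$, they are $e(s)^\frown i$ for the node $s^\frown i$, and $w_\eta{}^\frown0$. At limit stages they are the unions of the earlier nodes.

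By Lemma \ref{lem:basic}(3), we can extend the provisional nodes to $p^\xi_s$ $(s\in2^\xi)$ and $p^\xi_*$, all of one length, so that for every tuple $(s_1,\dots,s_k)$ of distinct elements of $2^\xi$, \emph{in any order}, the tuple
\[ (p^\xi_{s_1},\dots,p^\xi_{s_k},p^\xi_*) \]
lies in $\dom F_{B,k}$ for every $B\subseteq e[2^{<\xi}]$ with $|B|+k\leq M$, and in $\dom F_o$ if $k=2$. Apply Lemma \ref{lem:level} to these colorings, with $2^\xi$ well-ordered by $\prec$. Let $e(s)\supseteq p^\xi_s$ be the resulting nodes, and let $w_\xi$ be $p^\xi_*$ padded with zeros to their length.

The map $e$ is a strong embedding, and it preserves $\prec$ by the choice of $(r,w)$. Given $A_0$ and $s_1\prec\dots\prec s_k$ as in the statement, stage $\zeta$ gives
\[ c\bigl(e[A_0\cup\{s_1,\dots,s_k\}]\bigr)=F_{e[A_0],k}(p^\zeta_{s_1},\dots,p^\zeta_{s_k},p^\zeta_*). \]
The tuple on the right extends $(p^\xi_{s_1\rs\xi},\dots,p^\xi_{s_k\rs\xi},p^\xi_*)$, which is already in the domain of the forecast. So the value depends only on $A_0$ and $(s_1\rs\xi,\dots,s_k\rs\xi)$.
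\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Call $A$ \emph{closed} if $A=\cl(A)$. A $\prec$-preserving strong embedding commutes with $\cl$ and sends each finite set to a similar one. So once a color depends only on the type, this remains true after composing with a further such embedding.

Fix $M$. We first treat colorings $c$ of the closed sets of size at most $M$ which occupy exactly $\ell$ levels, by induction on $\ell$. Let $e_1$ and $\Phi$ be given by Lemma \ref{lem:end}, after extending $c$ arbitrarily to the other sets. If $\ell=1$, these closed sets are singletons, and the case $\xi=0$ of the lemma shows that $c\circ e_1$ is constant on them.

Let $\ell>1$, and let $A$ be closed with $\ell$ levels. Write $A=A_0\cup\{s_1\prec\dots\prec s_k\}$, where the $s_i$ form the top level. Then $A_0$ is closed with $\ell-1$ levels. Let its top level be $t_1\prec\dots\prec t_n$, of length $\delta$. The nodes $s_i\rs(\delta+1)$ are distinct, and
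\[ s_i\rs(\delta+1)=t_{\pi(i)}{}^\frown\varepsilon_i, \]
where $\pi$ and $\varepsilon$ are determined by the type of $A$. Let $c'(A_0)$ be the finite table of all values
\[ \Phi(A_0,t_{\pi(1)}{}^\frown\varepsilon_1,\dots,t_{\pi(k)}{}^\frown\varepsilon_k), \]
indexed by $(k,\pi,\varepsilon)$, with a default entry where $\Phi$ is undefined. The induction hypothesis gives $e_2$ such that $c'(e_2[A_0])$ depends only on the type of $A_0$. Now $c(e_1[e_2[A]])$ is the entry $(k,\pi,\varepsilon)$ of the table $c'(e_2[A_0])$. It therefore depends only on the type of $A$.

Finally, let $c$ be as in the theorem, and put $M=2m^2$. If $|A|\leq m$, then $|\cl(A)|\leq M$. Enumerate each closed set by length and then by $\prec$, and color it by the table of values of $c$ on its subsets, listed according to their positions. Applying the above for $\ell=1,\dots,M$ in succession gives the required embedding.
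\end{proof}

\section{The continuity principle}\label{s:main}\label{section:proofmain}

It remains to prove Theorem \ref{thm:main}. The implication from (3) to (2) is trivial. Most of this section is devoted to the implication from (1) to (3).

\subsection{Cohen extensions}

By a \emph{Cohen extension} of $V$ we mean either $V$ itself or a generic extension by $\Add(\kappa,1)$. It has no new small sequences of elements of $V$. Since $\Add(\kappa,1)^2$ is equivalent to $\Add(\kappa,1)$, a Cohen extension of a Cohen extension is a Cohen extension. Consequently, if (H) holds in $V$, then in every Cohen extension (H) holds and $\kappa$ is weakly compact.

We use weak compactness in the following form.

\begin{lemma}\label{lem:cluster}
Let $\kappa$ be weakly compact, and let $\varphi_\gamma\in\prod_{i<\kappa}\sigma_i$ for $\gamma<\kappa$, where each $\sigma_i<\kappa$. There is $\varphi$ such that for every small $J\subseteq\kappa$, we have $\varphi\rs J=\varphi_\gamma\rs J$ for unboundedly many $\gamma$.
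\end{lemma}

\begin{proof}
The sequences which are initial segments of $\varphi_\gamma$ for unboundedly many $\gamma$ form a $\kappa$-tree. Take a cofinal branch.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $X$ be a host and let $g$ be generic for $\PP(\{z\})$. Then $V[g]$ is a Cohen extension. In $V[g]$, the structure $X_g=\bigcup g$ on $\{z\}\cup X$, enumerated with $z$ first, is a host.
\end{lemma}

\begin{proof}
The poset $\PP(\{z\})$ is a tree of size $\kappa$, closed under small unions. Below densely many conditions it is either trivial or atomless, and in the latter case it is equivalent there to $\Add(\kappa,1)$.

By free amalgamation, it suffices to realize in $X_g$ each one-point extension $t_0\cup\{w\}\in\K$ of a condition $t_0\in g$. This extension lies in $V$. Let $t\leq t_0$ have base $\gamma$, and let $t'$ be the free amalgam of $t$ and $t_0\cup\{w\}$. Choose $s\in X\setminus\gamma$ related to $\gamma$ as $w$ is in $t'$. Rename $w$ as $s$, and freely amalgamate $t'$ with $X\rs(s+1)$. The result is a condition below $t$ in which $s$ realizes $w$ over $t_0$. By genericity, $g$ contains such a condition.
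\end{proof}

Note that the conditions on $I$ over the host $X_g$, with nonempty base, are exactly the conditions $p\in\PP(\{z\}\cup I)$ over $X$ such that $p\rs\{z\}\in g$.

\subsection{Realizing one point}

Fix a host $X$. We shall realize a condition one point at a time. When the first point $z$ is sent to some $x\in X$, a forecast involving $z$ has to be handed over to a forecast about the remaining points, with $x$ as a parameter.

Consider triples $(r,d,G)$, where $r<\omega$, $d=(d_x)_{x\in X}$ is a family of forecasts on $\PP(r)$, and $G$ is a forecast on $\PP(1+r)$. A set $\Ss$ of at most $\kappa$ such triples is a \emph{step system} if it has the following property.

\begin{quote}
$(\dagger)$ \ Let $\Ss_0\subseteq\Ss$ be small, and let $p$ be a condition on $\{z\}\cup I$, where $z$ precedes $I$. Then there are $x\in X$ outside the base of $p$, and a condition $q$ on $I$ with $x$ in its base, such that renaming $z$ as $x$ makes $p$ a substructure of $q$, and
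\[ d_x(q\rs u)=G\bigl(p\rs(\{z\}\cup u)\bigr) \]
for all $(r,d,G)\in\Ss_0$ and $u\in[I]^r$ for which the right side is defined.
\end{quote}

The empty set is a step system. Indeed, let $x$ realize $p\rs\{z\}$, rename $z$ as $x$, and freely amalgamate $p$ with $X\rs(x+1)$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:step}
Assume \textup{(H)}, and assume that $(\mathrm{A}_r)$ holds for all hosts in all Cohen extensions. Let $\Ss$ be a step system. For $i<\kappa$, let $d^i=(d^i_x)_{x\in X}$ be a family of forecasts on $\PP(r)$ with values in $\sigma_i<\kappa$. Then there are forecasts $G_i$, with values in $\sigma_i$, such that $\Ss\cup\{(r,d^i,G_i):i<\kappa\}$ is a step system.
\end{lemma}

\begin{proof}
Write $\Ss$ as an increasing union of small sets $\Ss_y$, for $y<\kappa$.

\smallskip\noindent\emph{Step 1: a condition attached to each point of $X$.}
For $y\in X$, let $I_y=\{s':s<y\}$ be a fresh copy of the ordinal $y$, and let $z$ precede $I_y$. Define $\rho:y\sqcup\{z\}\sqcup I_y\to X$ by
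\[ \rho(a)=a \ \ (a<y),\qquad \rho(z)=y,\qquad \rho(s')=s. \]
Call a subset of the domain of $\rho$ \emph{admissible} if $a<s$ whenever it contains both a base point $a$ and a point $s'$. The map $\rho$ is injective on admissible sets. Define a structure $p_y$ on the domain of $\rho$ as follows: a tuple is in a relation when its range is admissible and its $\rho$-image is in that relation of $X$.

Admissibility is a property of pairs. So every irreducible substructure of $p_y$ is admissible, and $\rho$ embeds it into $X$. Thus $p_y$ is a condition on $\{z\}\cup I_y$ with base $y$.

Apply $(\dagger)$ to $p_y$ and $\Ss_y$, obtaining a point $x(y)$ and a condition $q_y$ on $I_y$. Extending $q_y$ does not affect the conclusion of $(\dagger)$. By Lemma \ref{lem:basic}(3), we may therefore assume that
\[ c_i(y,S):=d^i_{x(y)}(q_y\rs S') \]
is defined for all $i<y$ and $S\in[y]^r$, where $S'=\{s':s\in S\}$. For all other $i<\kappa$ and $S\in[X]^r$, put $c_i(y,S)=0$.

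\smallskip\noindent\emph{Step 2: passing to the limit in $y$.}
Let $g$ be generic for $\PP(\{z\})$, and work in $V[g]$. For each $\gamma<\kappa$, choose $y_\gamma\in X\setminus\gamma$ realizing the member of $g$ with base $\gamma$. By Lemma \ref{lem:cluster}, there are colorings $c_i^g:[X]^r\to\sigma_i$ such that, for every small set of pairs $(i,S)$, there are unboundedly many $\gamma$ for which
\begin{equation}\label{eq:limit}
c_i^g(S)=c_i(y_\gamma,S)\quad\text{for all these pairs.}
\end{equation}
Extend the $c_i^g$ arbitrarily to $[X_g]^r$. By Lemma \ref{lem:generic} and our assumption, $(\mathrm{A}_r)$ holds in $V[g]$ for the host $X_g$. Let $F_i^g$ be the resulting forecasts. Fix names for all these objects, with $\dot F_i$ naming $F_i^g$.

\smallskip\noindent\emph{Step 3: the new forecasts.}
Back in $V$, for $p\in\PP(1+r)$ with first point $z$, put
\[ G_i(p)=\varepsilon\quad\text{iff}\quad p\rs\{z\}\Vdash\dot F_i(p)=\varepsilon. \]
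If $G_i(p)=\varepsilon$ and $q\leq p$, then $G_i(q)=\varepsilon$, because $\dot F_i$ is forced to be a forecast.

To see that $\dom G_i$ is dense, take any $p$ and a generic $g$ containing $p\rs\{z\}$. Some $p'\leq p$ lies in $\dom F_i^g$, and some $t\leq p'\rs\{z\}$ in $g$ forces the value of $\dot F_i(p')$. By Lemma \ref{lem:basic}(2), there is $q\leq p'$ with $q\rs\{z\}=t$. Then $q\in\dom G_i$. So $G_i$ is a forecast.

\smallskip\noindent\emph{Step 4: verification of $(\dagger)$.}
Let $p$ be a condition on $\{z\}\cup I$ with base $\beta$, and let $\Ss_0\subseteq\Ss$ and $J\subseteq\kappa$ be small. Take a generic $g$ containing $p\rs\{z\}$, and regard $p$ as a condition on $I$ over $X_g$. By the choice of the $F_i^g$, it has a realization $f:I\to X\setminus\beta$ in $X_g$ such that
\begin{equation}\label{eq:inner}
c_i^g(f[u])=G_i\bigl(p\rs(\{z\}\cup u)\bigr)
\end{equation}
whenever $i\in J$, $u\in[I]^r$, and the right side is defined. Being small, $f$ lies in $V$.

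Choose $\gamma\geq\beta$ so large that $f[I]\cup J\subseteq\gamma$ and $\Ss_0\subseteq\Ss_\gamma$, and such that \eqref{eq:limit} holds for all pairs $(i,f[u])$ with $i\in J$ and $u\in[I]^r$. Put $y=y_\gamma$. Since $y$ is related to $\gamma$ exactly as $z$ is in $X_g$, the map $\mathrm{id}_\beta\cup\{z\mapsto y\}\cup f$ embeds $p$ into $X$.

The set $\beta\cup\{z\}\cup f[I]'$ is admissible. So, identifying each $\alpha\in I$ with $f(\alpha)'$, we obtain
\begin{equation}\label{eq:extends}
p_y\rs(\{z\}\cup f[I]')\leq p.
\end{equation}
This identification respects the order. Let $x=x(y)$ and $q=q_y\rs f[I]'$, and note that both lie in $V$. By \eqref{eq:extends} and the choice of $x(y)$ and $q_y$, the point $x$ is outside the base of $p$, and renaming $z$ as $x$ makes $p$ a substructure of $q$.

For a triple $(r_0,d,G)\in\Ss_0$ and $u\in[I]^{r_0}$, the choice of $q_y$ and \eqref{eq:extends} give
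\[ d_x(q\rs u)=G\bigl(p_y\rs(\{z\}\cup f[u]')\bigr)=G\bigl(p\rs(\{z\}\cup u)\bigr) \]
whenever the last term is defined. For $i\in J$ and $u\in[I]^r$, equations \eqref{eq:limit} and \eqref{eq:inner} give
\[ d^i_x(q\rs u)=c_i(y,f[u])=c_i^g(f[u])=G_i\bigl(p\rs(\{z\}\cup u)\bigr), \]
again whenever the last term is defined. These statements about $x$ and $q$ are absolute to $V$, so $(\dagger)$ holds.
\end{proof}

\subsection{The induction on the dimension}

Assume (H). We prove by induction on $m$ that $(\mathrm{A}_m)$ holds for all hosts in all Cohen extensions. The case $m=0$ is Lemma \ref{lem:basic}(4). Let $m>0$. Both (H) and the induction hypothesis are inherited by Cohen extensions, so it suffices to prove $(\mathrm{A}_m)$ in $V$.

Let $c_i:[X]^{m_i}\to\sigma_i$ be given. For $r\leq m_i$ and $a\in[X]^{m_i-r}$, we define a forecast $F^r_{i,a}$ on $\PP(r)$. It is meant to predict the color of $a$ followed by $r$ points not yet realized. Let $F^0_{i,a}$ be constant with value $c_i(a)$, and start with the empty step system.

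Suppose that the forecasts with superscript $r<m$ have been defined. For each $i$ with $r<m_i$ and each $b\in[X]^{m_i-r-1}$, consider the family given by
\[ d_x=F^r_{i,b\cup\{x\}} \]
when $x$ is above $b$, and by $d_x\equiv0$ otherwise. Use Lemma \ref{lem:step} to add all these families to the step system, and call the new forecasts $F^{r+1}_{i,b}$. After $m$ rounds we have a single step system $\Ss$ containing all the triples. Put $F_i=F^{m_i}_{i,\emptyset}$.

Let $J$ be small, and let $p$ be a condition on an ordinal $\mu<\kappa$. By recursion on $\alpha\leq\mu$, we construct an increasing map $f\rs\alpha$ and a condition $q_\alpha$ on $\mu\setminus\alpha$, with $f[\alpha]$ contained in its base, such that:
\begin{enumerate}
\item[(a)] for $\eta<\alpha$, renaming each $\xi\in[\eta,\alpha)$ as $f(\xi)$ makes $q_\eta$ a substructure of $q_\alpha$;
\item[(b)] whenever $i\in J$, $u\in[\mu]^{m_i}$ and $p\rs u\in\dom F_i$, we have
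\[ F^{|u\setminus\alpha|}_{i,f[u\cap\alpha]}\bigl(q_\alpha\rs(u\setminus\alpha)\bigr)=F_i(p\rs u). \]
\end{enumerate}
Start with $q_0=p$. Given $q_\alpha$, apply $(\dagger)$ with $z=\alpha$ to the small set of triples for which $i\in J$ and $b\subseteq f[\alpha]$. This gives $f(\alpha)=x$ and $q_{\alpha+1}=q$. If $\alpha\in u$, then (b) is preserved by $(\dagger)$. If $\alpha\notin u$, then (b) is preserved because the relevant condition has only been extended.

At a limit $\alpha$, let $q_\alpha$ be the union of the conditions $q_\eta\rs(\mu\setminus\alpha)$ for $\eta<\alpha$. Properties (a) and (b) persist, since tuples and the sets $u$ are finite.

At the end, (a) shows that $f$ is a realization of $p$, and (b) reads $c_i(f[u])=F_i(p\rs u)$. This proves $(\mathrm{A}_m)$, and with it the implication from (1) to (3).

\subsection{The converse}

Assume that $(\mathrm{A}_1)$ holds for a host graph $X$. Here $\PP(1)$ is $2^{<\kappa}=\Add(\kappa,1)$, and $x\in X$ realizes $p$ exactly when $p\subseteq t_x$, with $t_x$ as in Lemma \ref{lem:level}. The cardinal $\kappa$ stays inaccessible in the extension. So it suffices to show that if $\dot U$ is forced to be a downward closed subtree of $2^{<\kappa}$ of height $\kappa$, then it is forced to have a cofinal branch.

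For each $x$, choose $b_x\in2^x$ such that some extension of $t_x$ forces $b_x\in\dot U$. Put $c_\xi(x)=b_x\rs\xi$ for $x\geq\xi$, and let $c_\xi(x)\in2^\xi$ be arbitrary otherwise. Let $F_\xi$ be the corresponding forecasts.

Suppose that $p\in\dom F_\xi$ has length at least $\xi$ and decides $\dot U\cap2^\xi$. Realize $p$ by some $x$ with $b_x\rs\xi=F_\xi(p)$. Then an extension of $p$ forces $F_\xi(p)\in\dot U$, and hence $p$ does. Moreover, if $\xi<\eta\leq|p|$ and $p$ lies in both domains, a single realization shows that $F_\xi(p)\subseteq F_\eta(p)$. So the values of the $F_\xi$ along the generic filter form a cofinal branch of $\dot U$. This completes the proof of Theorem \ref{thm:main}, and hence of Theorems \ref{thm:tree}, \ref{thm:big} and \ref{thm:NR}.

\section{The generalized continuum hypothesis}\label{s:GCH}

\subsection{Proof of Theorem \ref{thm:GCH}}

We use the Easton support iteration which forces with $\Add(\lambda,1)$ at every inaccessible $\lambda$. It is standard that this iteration preserves cofinalities and GCH. The lifting argument below is also standard, and goes back to Silver; see \cite{C} for these techniques.

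Let $\kappa$ be weakly compact. Let $G$ be generic for the iteration $P_\kappa$ below $\kappa$, and let $g$ be the generic added at stage $\kappa$. Given a name for a subset of $\kappa$ in $V[G][g]$, take an elementary embedding $j:M\to N$ with critical point $\kappa$. Here $M$ and $N$ are transitive models of ZFC without power set, of size $\kappa$ and closed under small sequences, and $M$ contains $V_\kappa$, the iteration up to stage $\kappa$, and the name.

The poset $j(P_\kappa)$ factors as $P_\kappa*\Add(\kappa,1)*\dot R$. In $V[G][g]$, the model $N[G][g]$ has size $\kappa$ and is closed under small sequences, and $R$ is ${<}\kappa$-closed. We can therefore build an $R$-generic filter over $N[G][g]$ in $\kappa$ steps, and lift $j$ to $M[G]$. In the same way we build a generic filter for $j(\Add(\kappa,1))$ containing the condition $\bigcup g$, and lift $j$ to $M[G][g]$. Hence $\kappa$ is weakly compact in $V[G][g]$.

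It follows that (H) holds in $V[G]$, and so also in its Cohen extension $V[G][g]$. The rest of the iteration adds no subset of $V_\kappa$. By Theorem \ref{thm:main}(2), (H) is equivalent to a statement about subsets of $V_\kappa$, so it holds in the final model.

\subsection{Proof of Theorem \ref{thm:limit}}

Expand $(V_\kappa,\in)$ by a well-ordering. Color each finite subset of $T$ by its complete first-order type in this structure, the set being enumerated by length and then by $\prec$. This uses at most $2^{\aleph_0}=\aleph_1$ colors. Suppose that $e$ is a $\prec$-preserving strong embedding such that similar subsets of $e[T]$ have the same color.

Let $\delta<\kappa$ be an uncountable cardinal closed under the level function $h$ of $e$, and put $Z=e[2^\delta]$. Then $|Z|=\delta^+$, and distinct members of $Z$ differ below $\delta$. Let $\lambda$ be the least ordinal $\geq\delta$ which is definable from a finite set $A\subseteq Z\cup e[2^{<\delta}]$, and fix such an $A$. We have $\lambda\leq h(\delta)$.

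By GCH, $2^\lambda$ has a well-ordering of type $|\lambda|^+$. Take the least one, and let $\lhd$ be the order it induces on $Z$ by restriction to $\lambda$. Using the least injections of its proper initial segments into $\lambda$, we obtain ordinals $\varepsilon(x,y)<\lambda$ for $x\lhd y$ in $Z$. They are definable uniformly from $\lambda,x,y$, and for fixed $y$ they are distinct for distinct $x$. By the minimality of $\lambda$, we always have $\varepsilon(x,y)<\delta$.

By the Erd\H{o}s--Dushnik--Miller theorem, there is $Z_0\subseteq Z\setminus A$ of order type $\delta^+$ on which $\lhd$ and $\prec$ agree. We may assume that all its elements have the same $\prec$-position relative to $A\cap Z$. There are only $\delta$ nodes of length less than $\delta$. So after discarding at most $\delta$ elements, each such node which has an extension in $Z_0$ has $\delta^+$ of them. Choose $D\subseteq Z_0$ of size $\delta$ containing $\delta$ extensions of each of these nodes, and choose $y\in Z_0$ above $D$.

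Fix $x\in D$, and choose $t\in e[2^{<\delta}]$ with $\varepsilon(x,y)<|t|$. Let $\eta<\delta$ exceed every length below $\delta$ occurring in $\cl(A\cup\{t,x,y\})$. If $x'\in D$ and $x'\rs\eta=x\rs\eta$, then replacing $x$ by $x'$ turns $A\cup\{t,x,y\}$ into a similar set. Hence $\varepsilon(x',y)<|t|$. There are $\delta$ such nodes $x'$, while $|t|<\delta$. This contradicts the injectivity of $\varepsilon(\cdot,y)$.

\subsection{Comments about the hypothesis}

The conclusion of Theorem \ref{thm:tree} implies that $\kappa$ is weakly compact: apply it to colorings of pairs which depend only on the two lengths, and follow the image of the leftmost branch. On the other hand, if $\kappa$ is weakly compact after adding a Cohen subset, then (H) holds in that extension. Thus (H) is \emph{equivalent} to the assertion that Milliken's theorem holds at $\kappa$ after adding a Cohen subset. In such an extension, $\kappa\to(\kappa)^2_2$ already implies Theorems \ref{thm:tree}, \ref{thm:big} and \ref{thm:NR}.

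We do not claim that (H) is necessary for the conclusion of Theorem \ref{thm:tree} in $V$ itself. Nor do our results decide whether ZFC alone proves the existence of a $K_4$-free graph which is not a countable union of triangle-free graphs.

\end{document}
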